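\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode,amsmath,mathtools,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\ALG}{\mathtt{Alg}}
\newcommand{\auxalgo}{\mathcal A_\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\expec}[2][]{\mathbb{E}_{#1}\left[#2\right]}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\weight}[1]{\mathcal{W}(#1)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{One Blueprint Suffices for Stochastic Online Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online bin packing when the item sizes are drawn i.i.d.\ from an unknown distribution and the number of items is also unknown. Ayyadevara, Dabas, Khan, and Sreenivas [ICALP '22] showed that in this model any offline $\alpha$-asymptotic approximation algorithm can be turned into an $(\alpha+\eps)$-competitive online algorithm, at the cost of a constant factor in the running time.

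We give a short, self-contained proof of their theorem. Our algorithm calls the offline algorithm once, on a constant number of large items, and repeats the resulting packing for the rest of the input. The analysis needs no stochastic upright matching bounds, no exponential tail bounds, and no guess of the input length. The same proof works in the more general random-order model, where it gives a deterministic, linear-time, $(1+\eps)$-competitive algorithm.
\end{abstract}

\section{Introduction}
In Bin Packing (BP), a list $I$ of $n$ items with sizes in $(0,1]$ has to be distributed among as few bins of capacity $1$ as possible. We write $\opt(I)$ for the least number of bins and $\mathcal A(I)$ for the number used by an algorithm $\mathcal A$. The asymptotic approximation ratio (AAR) of $\mathcal A$ is
\[
R^\infty_{\mathcal A}\coloneqq\limsup_{m\to\infty}\ \sup_{I:\opt(I)=m}\frac{\mathcal A(I)}{\opt(I)}.
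\]
Offline, a ratio of $1+\eps$ is attainable in linear time \cite{VL81}. In online BP, each item must be placed for good before the next one is seen. Against an adversary, the best ratio then lies between $1.54278$ \cite{BBD21} and $1.57829$ \cite{BBD18}.

Two stochastic models weaken the adversary. In the \emph{i.i.d.\ model}, the input $I_n(F)$ consists of $n$ independent samples from a distribution $F$ on $(0,1]$. The measure of performance is the expected competitive ratio (ECR)
\[
ER_{\mathcal A}\coloneqq\limsup_{n\to\infty}\frac{\expec{\mathcal A(I_n(F))}}{\expec{\opt(I_n(F))}}.
\]
Rhee and Talagrand \cite{RT93} used upright matching to pack such inputs into $\opt+O(\sqrt n\log^{3/4}n)$ bins. Liu and Li \cite{LL21} obtained an expected excess of $O(\sqrt n)$ when $n$ is known. If $F$ varies with $n$, these error terms can exceed the optimum itself. Ayyadevara, Dabas, Khan, and Sreenivas \cite{ADKS22} obtained an ECR of $\alpha+\eps$ from any offline algorithm with AAR $\alpha$, even when $n$ is unknown and $F$ varies with $n$.

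In the \emph{random-order model}, an adversary picks $I$, and the algorithm receives $I_\sigma$, the list reordered by a uniformly random permutation $\sigma$. The asymptotic random-order ratio (ARR) is defined like the AAR, with $\expec[\sigma]{\mathcal A(I_\sigma)}$ in the numerator. Kenyon \cite{Ken96} proved that Best-Fit has an ARR of at most $3/2$, and Hebbar, Khan, and Sreenivas \cite{HKS24} lowered this bound by a small constant. Fischer \cite{Fis19} gave a randomized exponential-time algorithm with an ARR of $1+\eps$. The bound of Liu and Li for known $n$ also holds in this model. Settling the random-order model is posed as an open question in \cite{ADKS22}.

\subsection{Our Contributions}
\noindent\textbf{Bin packing under the i.i.d.\ model:}
We give a simpler proof of the main theorem of \cite{ADKS22}. We prove it in the following form, in which their additive term $o(\expec{\opt})$ is replaced by a constant.

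\begin{theorem}\label{thm:iid}
Let $\eps\in(0,1)$, and let $\auxalgo$ be an offline algorithm with AAR $\alpha$ and running time $\beta(n)$. There are a constant $C$ and a deterministic online algorithm $\ALG$ with running time $O(\beta(n))$, which is given neither $n$ nor $F$, such that for every $n$ and every $F$,
\[
\expec{\ALG(I_n(F))}\le(\alpha+\eps)\,\expec{\opt(I_n(F))}+C.
\]
In particular, $\ALG$ has an ECR of at most $\alpha+\eps$.\footnote{For a fixed $F$, the expected optimum tends to infinity with $n$. When $F$ varies with $n$, the ratio is taken along inputs with this property, as in the proofs of \cite{ADKS22}. The displayed inequality needs no such assumption.}
\end{theorem}

\noindent\textbf{Bin packing under the random-order model:}
It is convenient to fix the items and randomize only their order. We therefore prove the following stronger statement, from which \cref{thm:iid} follows by averaging.

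\begin{theorem}\label{thm:ro}
Let $\eps$ and $\auxalgo$ be as above. There are a constant $C$ and a deterministic online algorithm $\ALG$ with running time $O(n)$, which is not given $n$, such that for every list $I$,
\[
\expec[\sigma]{\ALG(I_\sigma)}\le(\alpha+\eps)\,\opt(I)+C.
\]
\end{theorem}

The constants depend only on $\eps$ and $\auxalgo$. Since $\auxalgo$ is run on a single list of constant length, we may even take it to be exhaustive search, and then they depend on $\eps$ alone.

\begin{corollary}\label{cor:main}
For every $\eps\in(0,1)$, there is a deterministic online algorithm with running time $O_\eps(n)$ that uses at most $(1+\eps)\opt+O(\eps^{-4})$ bins in expectation, in both models.
\end{corollary}

To our knowledge, no polynomial-time algorithm with an ARR of $1+\eps$ was known before.

The algorithm of \cite{ADKS22} cuts the input into stages, each a fixed fraction of its length, and uses an offline packing of each stage as a \emph{blueprint} for the next. Its analysis shows that, with high probability, the optimum of a stage is not much more than its proportional share of the whole optimum. This rests on upright matching and on concentration of the optimum. Inputs with few large items are handled separately, and a second layer of stages removes the need to know $n$.

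We avoid these steps by making two changes. First, we cut the sequence of \emph{large} items into blocks of a \emph{constant} length $k$, and the packing of the first block serves as the blueprint throughout. A sample of this size is accurate enough on average, and $n$ plays no role. Second, we compare the input with a list made of many copies of the first block, together with the small items. For such a list, proportionality is a deterministic fact with a short proof. \Cref{tab:compare} summarizes the differences.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Step} & \textbf{In \cite{ADKS22}} & \textbf{Here}\\ \hline\hline
Calls to $\auxalgo$ & one per stage & one in total\\ \hline
Unknown $n$ & guesses and restarts & nothing needed\\ \hline
Unmatched large items & upright matching bound & \cref{lem:slots,lem:maximal}\\ \hline
Proportionality of $\opt$ & upright matching, concentration of $\opt$ & \cref{lem:copies}\\ \hline
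Small items & Bernstein's inequality, case analysis & \cref{lem:maximal}\\ \hline
\end{tabular}
\caption{The ingredients of the two proofs.}
\label{tab:compare}
\end{table}

The individual tools are not new. Using earlier items as placeholders goes back to \cite{RT93}. The rules for filling a blueprint, including Next-Fit for the small items, follow \cite{ADKS22}. Liu and Li \cite{LL21} bound the number of unmatched items by the largest partial sum of a shuffled $\pm1$ sequence, and we do the same. Angelopoulos, Kamali, and Shadkami \cite{AKS23} repeat the packing of one fixed profile in online BP with predicted size frequencies, and they also apply this to sampled inputs. Sampling is used for offline BP in \cite{BBS09,BF10}. \Cref{lem:copies} is the classical rounding argument of \cite{VL81,KK82}. Splitting the run at the last time a small item opens a bin is modeled on Kenyon's analysis of Best-Fit \cite{Ken96}. Our contribution is the way these tools are combined.

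We prove all three lemmas in \cref{sec:prelim}. The only outside facts we use are Doob's inequality and the existence of basic optimal solutions of linear programs.

\section{Notations \& Preliminaries}\label{sec:prelim}
For a list $J$, let $\weight J$ be its total size, so that $\weight J\le\opt(J)$. Let $N_J(y)$ be the number of items of $J$ that are larger than $y$. Unions of lists keep multiplicities, and $mJ$ is the union of $m$ copies of $J$. The \emph{distance} between two lists is
\[
d(S,B)\coloneqq\max_{y\ge0}\abs{N_S(y)-N_B(y)}.
\]

\subsection{Packing Items into Slots}
A \emph{slot} of size $s$ can hold one item of size at most $s$.

\begin{lemma}\label{lem:slots}
Let $S$ and $B$ be lists, and create a slot of the same size for each item of $S$. Let the items of $B$ arrive in any order. Each takes the smallest vacant slot that can hold it, and stays unmatched if there is none. Then at most $d(S,B)$ items stay unmatched. Consequently, for every list $R$,
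\begin{equation}\label{eq:swap}
\opt(R\cup B)\le\opt(R\cup S)+d(S,B).
\end{equation}
\end{lemma}
\begin{proof}
Let $y$ be the size of the largest slot that is vacant at the end, or $0$ if there is none. Any item of size at most $y$ had this slot available, so it was matched to a slot of size at most $y$. Thus all unmatched items are larger than $y$. Moreover, the $N_S(y)$ slots larger than $y$ are all occupied, and their occupants are larger than $y$. Hence at most $N_B(y)-N_S(y)$ items are unmatched.

For \eqref{eq:swap}, take an optimal packing of $R\cup S$, turn the items of $S$ into slots, fill them as above, and give each unmatched item a new bin.
\end{proof}

\subsection{Packing Many Copies of a List}
Packing $m$ copies of a list together saves little over packing them separately.

\begin{lemma}\label{lem:copies}
If $S$ has $g^2$ items, where $g$ is an integer, then $m\,\opt(S)\le\opt(mS)+2mg$ for every integer $m\ge1$.
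\end{lemma}
\begin{proof}
Sort $S$ and cut it into $g$ groups of $g$ consecutive items. Obtain $S'$ by lowering each item to the smallest size in its group. For any $y$, at most one group has both an item larger than $y$ and an item of size at most $y$. So $d(S,S')\le g$, and \eqref{eq:swap} gives $\opt(S)\le\opt(S')+g$.

Call $c\in\mathbb Z_{\ge0}^g$ a \emph{configuration} if one bin can hold $c_i$ items of the $i$th lowered size for all $i$ simultaneously. Consider the linear program
\[
\text{minimize}\quad\sum_c z_c\qquad\text{subject to}\quad\sum_c z_c\,c=(g,\dots,g),\quad z\ge0.
\]
Giving weight $1/m$ to each bin of an optimal packing of $mS'$ yields a feasible solution of value $\opt(mS')/m\le\opt(mS)/m$. There are $g$ equality constraints, so a basic optimal solution has at most $g$ nonzero variables. Rounding them up gives room for all of $S'$. Hence $\opt(S')\le\opt(mS)/m+g$.
\end{proof}

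\subsection{Partial Sums in Random Order}
We need one probabilistic estimate. Inequalities of this type go back to Garsia \cite{Gar64}, and the martingale below appears in Serfling \cite{Ser74}. Doob's inequality states that $\expec{\max_{t\le h}M_t^2}\le4\,\expec{M_h^2}$ for any martingale $M_0,\dots,M_h$.

\begin{lemma}\label{lem:maximal}
Let $a_1,\dots,a_n$ be reals with sum $0$, and let $q\coloneqq\sum_i a_i^2$. For a uniformly random permutation $\sigma$, let $Z_t\coloneqq a_{\sigma(1)}+\dots+a_{\sigma(t)}$. Then $\expec{\max_{0\le t\le n}\abs{Z_t}}\le4\sqrt q$.
\end{lemma}
\begin{proof}
Assume $n\ge2$ and put $h\coloneqq\floor{n/2}$. Given the first $t$ terms, the remaining ones sum to $-Z_t$, so the next term has mean $-Z_t/(n-t)$. Therefore $M_t\coloneqq Z_t/(n-t)$ is a martingale for $0\le t\le h$. Two distinct terms have expected product $-q/(n(n-1))\le0$, so $\expec{Z_h^2}\le hq/n\le q/2$. By Doob's inequality,
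\[
\expec{\max_{t\le h}Z_t^2}\le n^2\,\expec{\max_{t\le h}M_t^2}\le\frac{4n^2}{(n-h)^2}\,\expec{Z_h^2}\le8q.
\]
For $t>h$, the value $-Z_t$ is the sum of the last $n-t\le h$ terms, so the same bound applies to the reversed order. Thus $\expec{\max_{t\le n}Z_t^2}\le16q$, and the lemma follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Online Bin Packing under the Random-Order Model}\label{sec:ro}
In this section, we prove \cref{thm:ro}. Set $\delta\coloneqq\eps/(32\alpha)$ and $\gamma\coloneqq\alpha+2\delta$. Since $\alpha\ge1$, we have $\delta<1/2$ and $1/(1-\delta)\le\min\{\gamma,2\}$. An item is \emph{large} if its size exceeds $\delta$, and \emph{small} otherwise. Fix a perfect square $k\ge\delta^{-4}$ such that
\begin{equation}\label{eq:aar}
\auxalgo(J)\le\gamma\,\opt(J)\qquad\text{whenever }\opt(J)\ge\delta k.
\end{equation}
Such a $k$ exists by the definition of the AAR.

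\subsection{Algorithm}
Cut the large items, in order of arrival, into \emph{blocks} $B_1,B_2,\dots$ of $k$ items each. The last block may be incomplete. The \emph{blueprint} is the packing that $\auxalgo$ produces for $S\coloneqq B_1$. It has $b\le k$ nonempty bins. To \emph{open a copy} of the blueprint is to open $b$ new bins arranged in the same way, with a vacant slot in place of each item of $S$.

Whenever a block is completed, $\ALG$ opens a copy for the next block. A large item that finds no slot there gets a \emph{private} bin, which receives nothing else. All other bins are \emph{shared}. The \emph{load} of a shared bin is the total size of its slots, vacant or not, and of its small items. Small items are added to the shared bins by Next-Fit. \Cref{alg:main} gives the details.

\begin{algorithm}[ht]
\caption{$\ALG$: Online packing with a single blueprint}
\label{alg:main}
\begin{algorithmic}[1]
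\State Let $\mathcal Q$ be an empty queue of shared bins.
\For{each arriving item $x$}
  \If{$x$ is large}
    \State Put $x$ in the smallest vacant slot of the newest copy that can hold it.
    \State If there is no such slot, or no copy yet, put $x$ in a new private bin instead.
    \State If $x$ completes the first block $S$, compute the blueprint by running $\auxalgo$ on $S$.
    \State If $x$ completes any block, open a copy and append its bins to $\mathcal Q$.
  \Else
    \State While $\mathcal Q$ is nonempty and its first bin has load above $1-x$, drop that bin from $\mathcal Q$.
    \State If $\mathcal Q$ is empty, open a new shared bin and append it to $\mathcal Q$.\label{line:new}
    \State Put $x$ in the first bin of $\mathcal Q$.
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Loads never exceed $1$, so the packing is feasible. A bin dropped from $\mathcal Q$ has load above $1-\delta$; its slots can still be filled. A large item takes $O(k)$ operations, and each of the at most $n$ shared bins enters and leaves $\mathcal Q$ at most once. The running time is therefore $O(kn)+\beta(k)=O(n)$, counting arithmetic on item sizes at unit cost.

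\subsection{Analysis}
We count every opened bin, even if it stays empty. Let $L$ be the number of large items of $I$, and let $V$ be the total size of its small items. If $L<k$, no copy is opened, and $\ALG$ uses at most $L+V/(1-\delta)+1\le\gamma\,\opt(I)+k$ bins. From now on, assume $L\ge k$.

Let $m\coloneqq\floor{L/k}$ be the number of complete blocks, which is also the number of copies opened. Let $L_t$ and $V_t$ be the analogues of $L$ and $V$ for the first $t$ arrivals. The arrival order enters our bound only through
\[
D\coloneqq\sum_{j=2}^m d(S,B_j)\qquad\text{and}\qquad\Delta\coloneqq\max_{0\le t\le n}\abs{V_t-\frac{L_t}{L}\,V}.
\]
Here $D$ measures how much the blocks differ from the first one, and $\Delta$ measures how far the small items are from keeping pace with the large ones.

\begin{lemma}\label{lem:fixed}
Let $U\coloneqq\opt(I)+D+2m\sqrt k$. For every arrival order, $\ALG$ opens at most $\gamma U+D+2\Delta+5k$ bins.
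\end{lemma}
\begin{proof}
Let $\hat I$ consist of $mS$ and the small items of $I$. It arises from $I$ by deleting the incomplete block, if any, and replacing $B_2,\dots,B_m$ by $S$ one at a time. So \eqref{eq:swap} gives $\opt(\hat I)\le\opt(I)+D$. Since $\opt(S)\ge\delta k$, we also have $b\le\gamma\,\opt(S)$ by \eqref{eq:aar}. Using $\weight{\hat I}\le\opt(\hat I)$ and \cref{lem:copies}, respectively, we obtain
\begin{equation}\label{eq:two}
m\,\weight S+V\le U\qquad\text{and}\qquad mb\le\gamma\left(\opt(\hat I)+2m\sqrt k\right)\le\gamma U.
\end{equation}

\noindent\textbf{Private bins:} The first block uses $k$ of them, and the incomplete block uses at most $k-1$. By \cref{lem:slots}, the other blocks use at most $D$ in total.

\smallskip
\noindent\textbf{Shared bins:} Let $\tau$ be the last time at which a small item opens a bin in line~\ref{line:new}, or $0$ if this never happens. Put $\theta\coloneqq L_\tau/L\in[0,1]$. The number of copies opened before time $\tau$ is $r\coloneqq\floor{L_\tau/k}$. Since $\theta m\le L_\tau/k\le\theta m+1$, we have $\abs{r-\theta m}\le1$.

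Every shared bin opened before time $\tau$ has been dropped from $\mathcal Q$ by that time, so its load exceeds $1-\delta$. By \eqref{eq:two} and $\weight S\le k$, the total load of these bins at time $\tau$ is at most
\[
r\,\weight S+V_\tau\le(\theta m+1)\weight S+\theta V+\Delta\le\theta U+k+\Delta.
\]
Hence there are at most $\theta\gamma U+2k+2\Delta$ of them. At most one bin is opened at time $\tau$. Every later shared bin belongs to a copy, and by \eqref{eq:two} the number of such bins is
\[
(m-r)\,b\le(1-\theta)\,mb+b\le(1-\theta)\gamma U+k.
\]
Adding the counts for the private and the shared bins proves the lemma.
\end{proof}

It remains to bound $D$ and $\Delta$ in expectation. Each bound is one application of \cref{lem:maximal}.

\begin{proof}[Proof of \cref{thm:ro}]
Note that $L$, $V$, and $m$ do not depend on the order. Since $\delta L\le\opt(I)$ and $\sqrt k\ge\delta^{-2}$,
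\[
m\sqrt k\le L/\sqrt k\le\delta\,\opt(I).
\]

Fix $j\in\{2,\dots,m\}$ and condition on which $2k$ items form $S\cup B_j$. Then $S$ is a uniformly random $k$-element subset of them. List these items from largest to smallest, breaking ties by their index in $I$, and write $+1$ for each item of $S$ and $-1$ for each item of $B_j$. The signs are in uniformly random order, and every difference $N_S(y)-N_{B_j}(y)$ is one of their partial sums. By \cref{lem:maximal}, $\expec{d(S,B_j)}\le4\sqrt{2k}\le6\sqrt k$. Therefore
\[
\expec D\le6\delta\,\opt(I)\qquad\text{and}\qquad\expec U\le(1+8\delta)\,\opt(I).
\]

Next, assign to each small item its size, and to each large item the number $-V/L$. These numbers sum to $0$, and their squares sum to at most $\delta V+V^2/L$. Their partial sums in the order of arrival are $V_t-(L_t/L)V$. By \cref{lem:maximal} and $L\ge k\ge\delta^{-4}$,
\[
\expec\Delta\le4\sqrt{\delta V}+4\delta^2V\le2(1+\delta V)+2\delta V\le4\delta\,\opt(I)+2.
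\]

Substituting these bounds in \cref{lem:fixed}, we conclude that
\begin{align*}
\expec[\sigma]{\ALG(I_\sigma)}
&\le\big((\alpha+2\delta)(1+8\delta)+14\delta\big)\,\opt(I)+5k+4\\
&\le(\alpha+32\alpha\delta)\,\opt(I)+5k+4.
\end{align*}
Since $32\alpha\delta=\eps$, the theorem holds with $C=5k+4$.
\end{proof}

\section{Online Bin Packing under the i.i.d.\ Model}
\begin{proof}[Proof of \cref{thm:iid}]
Let $I=I_n(F)$, and let $\sigma$ be a uniformly random permutation independent of $I$. Then $I_\sigma$ has the same distribution as $I$. Applying \cref{thm:ro} to each outcome of $I$ gives
\[
\expec{\ALG(I)}=\expec[I]{\expec[\sigma]{\ALG(I_\sigma)}}\le(\alpha+\eps)\,\expec{\opt(I)}+C.
\]
The constant $C$ depends on neither $n$ nor $F$, so the bound on the ECR follows. An offline algorithm has to place every item, so $\beta(n)=\Omega(n)$. Hence the running time $O(n)$ is $O(\beta(n))$.
\end{proof}

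\begin{proof}[Proof of \cref{cor:main}]
Let $\auxalgo$ be exhaustive search. Then $\alpha=1$ and \eqref{eq:aar} holds for every $k$, so we may take $k=\lceil(32/\eps)^2\rceil^2$. This gives $C=O(\eps^{-4})$.
\end{proof}

\section{Conclusion}
We showed that one offline packing of a constant number of large items is enough to pack a randomly ordered input almost optimally. This gives a short proof of the i.i.d.\ theorem of \cite{ADKS22} and extends it to the random-order model. The additive constant is large even with an exact blueprint, and it would be interesting to find its best possible dependence on $\eps$. Our argument does not apply to Best-Fit, so it has no bearing on Kenyon's conjecture \cite{Ken96} that the ARR of Best-Fit is close to $1.15$.

\end{document}
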